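\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{{\tt arXiv:#1}}}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\srk}{srk}
\DeclareMathOperator{\rank}{rk}
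\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\title[The unit formula for finite matrix monoids]{A short proof of the unit formula for finite matrix monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the monoid algebra of $n \times n$ matrices over a finite field, the matrices of rank at most $r$ span an ideal. Kov\'acs showed that this ideal has a unit, and Harman, Snowden, and Zelingher found a formula for it, which they proved by counting semi-idempotent extensions of partial linear maps. We give a short, self-contained proof of their formula in which no semi-idempotent matrices are counted. We decompose the identity using the M\"obius function of the subspace lattice, and observe that the required cancellation then follows by induction on dimension. This also answers their question about the role of the M\"obius function in the formula.
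\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction} \label{s:intro}

Fix a finite field $\bF$ of order $q$ and a commutative ring $k$ in which $q$ is invertible. Write $\fM_n$ for the multiplicative monoid of $n \times n$ matrices over $\bF$, and $\fa_{n,r}$ for the ideal of $k[\fM_n]$ spanned by the matrices of rank at most $r$. The structure theory of $k[\fM_n]$ rests on the theorem of Kov\'acs \cite{Kovacs} that $\fa_{n,r}$ has a unit, that is, a two-sided identity element. Harman, Snowden, and Zelingher \cite{HSZ} recently computed this unit. The purpose of this paper is to give a simpler proof of their result.

\subsection{The unit formula}

Call a linear operator $m$ \defn{semi-idempotent} if $m^{i+1}=m^i$ for all large $i$; equivalently, $m$ is the direct sum of an identity operator and a nilpotent one. The \defn{stable rank} $\srk m$ is the eventual value of $\rank m^i$. Put $\mu(i)=(-1)^i q^{\binom{i}{2}}$. The following is the main theorem of \cite{HSZ} (Theorems~1.1 and~4.1 there, where $k$ is a field).

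\begin{theorem} \label{thm:unit}
For $0 \le r \le n-1$, the ideal $\fa_{n,r}$ has a unit, namely
\begin{displaymath}
\eta_r = q^{-(n-1)r} \mu(r) \sum_m \mu(\srk m) \qbinom{n-1-\rank m}{r-\rank m} [m],
\end{displaymath}
where $m$ runs through the semi-idempotent matrices in $\fM_n$ of rank at most $r$.
\end{theorem}

The remaining ideal $\fa_{n,n}$ is the whole algebra. The formula gives the identity matrix in that case, provided one reads $\qbinom{-1}{0}$ as~1.

\subsection{The method}

Following \cite[\S 4.1]{HSZ}, we attach an element $\eta^V_W$ of $k[\End(V)]$ to each subspace $W$ of a vector space $V$. For $V=\bF^n$, a telescoping sum shows that $\eta_r$ is the sum of the $\eta^V_W$ with $\dim W \le r$, and that the sum of all of them is~1. The theorem therefore comes down to showing that $\eta^V_W$ restricts to zero on every subspace $U$ that does not contain $W$.

Our observation is that this vanishing is forced by the identity $\sum_W \eta^V_W=1$. For $W \ne V$, it is a statement about the smaller space $W$, and so holds by induction. To obtain it for $W=V$, we restrict the identity for $V$ to $U$ and subtract the identity for $U$.

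The proof uses only elementary linear algebra and the $q$-Pascal identity. In particular, it does not assume Kov\'acs' theorem.

\begin{remark}
In \cite[Remark~1.2]{HSZ}, the authors ask how the M\"obius function of the subspace lattice is involved in their formula. The identity $\sum_W \eta^V_W=1$ is an instance of the recursion defining that function; see Remark~\ref{rmk:mobius}.
\end{remark}

\subsection{Related work}

We describe the closest earlier work, and what we take from it.
\begin{itemize}
\item Kov\'acs \cite{Kovacs} introduced semi-idempotent matrices, and obtained the unit as the solution of a triangular linear system; see also \cite[\S 5.6]{Steinberg}. The resulting structure theorem for $k[\fM_n]$ had been announced by Faddeev, and semi-simplicity over the complex numbers was proved by Okni\'nski and Putcha \cite{OP}. Steinberg \cite{Steinberg2} later proved the structure theorem using Frobenius algebras.
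\item The only earlier proof of Theorem~\ref{thm:unit} that we know is the one in \cite{HSZ}; the sequel \cite{Zelingher} applies the formula to Godement--Jacquet functional equations. That proof uses Jordan forms and a normal form for partial linear maps to count semi-idempotent extensions by rank and stable rank, and then derives a recursion for weighted sums of extensions \cite[\S 3]{HSZ}. Proposition~\ref{prop:key} below replaces all of this.
\item The elements $\eta^V_W$ and the expression for $\eta_r$ in Lemma~\ref{lem:sum}(b) are due to \cite[Theorem~4.2, Lemma~4.3]{HSZ}. Identities close to Proposition~\ref{prop:key} appear in \cite[\S 4.4]{HSZ}, where they come after the unit formula and the vanishing is deduced from the same enumeration. Our contribution is the inductive proof of the vanishing, and the resulting route to the theorem.
\item We pass from a left unit to a two-sided unit by transposing, as Kuhn does in \cite[Lemma~3.1]{Kuhn}, following Kov\'acs.
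\item Decomposing the identity with a M\"obius function is a familiar technique for the rook monoid \cite{Solomon}, and for inverse semigroups in general \cite{Steinberg3}.
\end{itemize}

Section~\ref{s:prelim} records a few elementary facts, and Section~\ref{s:unit} proves Theorem~\ref{thm:unit}. Section~\ref{s:conseq}, which is not needed for the proof, recovers the orthogonal idempotents of \cite{HSZ} and Kov\'acs' structure theorem.

\subsection{Notation}

All vector spaces are finite dimensional over $\bF$. For a subspace $W \subset V$, we regard maps into $W$ as maps into $V$; for example, $\Hom(V,W) \subset \End(V)$. The following symbols are used throughout.
\begin{description}[align=right,labelwidth=2.5cm,leftmargin=!]
\item[ $k$ ] A commutative ring in which $q$ is invertible
\item[{ $k[X]$ }] The free $k$-module with basis $[x]$, for $x$ in the set $X$
\item[ $\mu(i)$ ] The invertible element $(-1)^i q^{\binom{i}{2}}$ of $k$
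\item[ $w(m)$ ] The weight of an operator $m$ (\S \ref{ss:weight})
\item[ $\eta^V_W$ ] The element of $k[\End(V)]$ attached to $W \subset V$ (\S \ref{ss:decomp})
\end{description}

\section{Preliminaries} \label{s:prelim}

\subsection{$q$-binomial coefficients}

For $i \ge 0$, let $\qbinom{i}{j}$ be the number of $j$-dimensional subspaces of $\bF^i$; it is zero unless $0 \le j \le i$. For $i \ge 1$ and $0 \le j \le i$, the $q$-Pascal identity reads
\begin{equation} \label{eq:pascal}
\qbinom{i}{j} = \qbinom{i-1}{j} + q^{i-j} \qbinom{i-1}{j-1}.
\end{equation}
From the definition of $\mu$, we have $\mu(i+j)=q^{ij}\mu(i)\mu(j)$ and $\mu(i)^2=q^{i(i-1)}$. Hence $\mu(i+1)=-q^i\mu(i)$, and for $0 \le d \le n$,
\begin{equation} \label{eq:mu}
\frac{\mu(n-d)}{\mu(n)} = \frac{1}{\mu(d)\, q^{d(n-d)}} = q^{-(n-1)d} \mu(d).
\end{equation}

\subsection{Weights} \label{ss:weight}

Define the \defn{weight} of an operator $m$ by
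\begin{displaymath}
w(m) = \begin{cases}
\mu(\srk m) & \text{if $m$ is semi-idempotent,} \\
0 & \text{otherwise.}
\end{cases}
\end{displaymath}

\begin{lemma} \label{lem:weight}
Let $m \in \End(V)$.
\begin{enumerate}[(a)]
\item If $m$ is invertible, then $w(m)$ is $\mu(\dim V)$ for $m=\id_V$, and is $0$ otherwise.
\item If $\im m \subset W \subset V$, then $m$ has the same weight as $t=m|_W \in \End(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For invertible $m$, the equation $m^{i+1}=m^i$ means $m=\id_V$.

(b) Since $t^i=m^i|_W$ and $m^{i+1}=t^i m$, the powers of $m$ are eventually constant if and only if those of $t$ are. Since $\im m^{i+1} \subset \im t^i \subset \im m^i$, the stable ranks agree.
\end{proof}

\section{The unit formula} \label{s:unit}

\subsection{A decomposition of the identity} \label{ss:decomp}

For a subspace $W$ of a vector space $V$, put
\begin{displaymath}
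\eta^V_W = \frac{1}{\mu(\dim W) \cdot \# \Hom(V/W,W)} \sum_{m \colon V \to W} w(m) [m] \quad \in k[\End(V)],
\end{displaymath}
the sum being over all linear maps. By \eqref{eq:mu}, the scalar in front is $\mu(\dim V/W)/\mu(\dim V)$.

\begin{lemma} \label{lem:sum}
Let $V$ be a vector space of dimension $n$.
\begin{enumerate}[(a)]
\item We have $\sum_{W \subset V} \eta^V_W = [\id_V]$.
\item If $V=\bF^n$ and $0 \le r \le n-1$, then $\sum_{\dim W \le r} \eta^V_W = \eta_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0 \le r \le n$, let $m \in \End(V)$ have rank $s$, and let $c$ be the coefficient of $[m]$ in $\sum_{\dim W \le r} \eta^V_W$. If $s>r$ then $c=0$, so suppose $s \le r$. Grouping the subspaces $W \supset \im m$ by their dimension $d$ gives
\begin{displaymath}
c = \frac{w(m)}{\mu(n)} \sum_{d=s}^r \mu(n-d) \qbinom{n-s}{d-s}.
\end{displaymath}
If $s=n$ then $r=n$ and $c=w(m)/\mu(n)$, which by Lemma~\ref{lem:weight}(a) is~1 for $m=\id_V$ and~0 otherwise. If $s<n$ then \eqref{eq:pascal} gives
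\begin{displaymath}
\mu(n-d) \qbinom{n-s}{d-s} = \mu(n-d) \qbinom{n-1-s}{d-s} - \mu(n-d+1) \qbinom{n-1-s}{d-1-s},
\end{displaymath}
so the sum telescopes, and
\begin{displaymath}
c = \frac{\mu(n-r)}{\mu(n)}\, w(m) \qbinom{n-1-s}{r-s}.
\end{displaymath}
For $r=n$ this vanishes, which proves (a). For $r<n$ it is the coefficient of $[m]$ in $\eta_r$, by \eqref{eq:mu}, which proves (b).
\end{proof}

\subsection{The key result}

For a subspace $U \subset V$, write $x \mapsto x|_U$ for the $k$-linear map $k[\End(V)] \to k[\Hom(U,V)]$ that sends $[m]$ to $[m|_U]$. By our conventions, its target contains $k[\End(U)]$.

\begin{proposition} \label{prop:key}
For subspaces $U$ and $W$ of $V$, we have
\begin{displaymath}
\eta^V_W|_U = \begin{cases}
\eta^U_W & \text{if $W \subset U$,} \\
0 & \text{otherwise.}
\end{cases}
\end{displaymath}
\end{proposition}

\begin{proof}
We use induction on $\dim V$. When $V=0$, only the first case below occurs.

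\textit{Case 1: $W \subset U$.} A linear map $f \colon U \to W$ has $\#\Hom(V/U,W)$ extensions $m \colon V \to W$, and each satisfies $w(m)=w(f|_W)=w(f)$ by Lemma~\ref{lem:weight}(b). The claim follows, since
\begin{displaymath}
\#\Hom(V/W,W) = \#\Hom(V/U,W) \cdot \#\Hom(U/W,W).
\end{displaymath}

\textit{Case 2: $W \not\subset U$ and $W \ne V$.} Linear maps $f \colon U \to W$ and $t \colon W \to W$ have a common extension $V \to W$ exactly when they agree on $U \cap W$, and they then have $N=\#\Hom(V/(U+W),W)$ common extensions. Thus for each $f$, Lemma~\ref{lem:weight}(b) gives
\begin{displaymath}
\sum_{\substack{m \colon V \to W \\ m|_U=f}} w(m) = N \sum_{\substack{t \colon W \to W \\ t|_{U \cap W}=f|_{U \cap W}}} w(t).
\end{displaymath}
Up to invertible scalars, the sum on the left is the coefficient of $[f]$ in $\eta^V_W|_U$, and the sum on the right is the coefficient of $[f|_{U \cap W}]$ in $\eta^W_W|_{U \cap W}$. The latter element is zero by induction, because $\dim W<\dim V$ and $W \not\subset U \cap W$. Hence $\eta^V_W|_U=0$.

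\textit{Case 3: $W=V$ and $U \ne V$.} Restrict the identity of Lemma~\ref{lem:sum}(a) to $U$. Cases~1 and~2 evaluate the terms indexed by proper subspaces of $V$, and we get
\begin{displaymath}
[\id_U] = \sum_{X \subset V} \eta^V_X|_U = \eta^V_V|_U + \sum_{X \subset U} \eta^U_X.
\end{displaymath}
The last sum is $[\id_U]$, by Lemma~\ref{lem:sum}(a) applied to $U$. Hence $\eta^V_V|_U=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:unit}}

Take $V=\bF^n$, and abbreviate $\eta^V_W$ to $\eta_W$. Let $a \in \fM_n$ have image $U$. Since $ma=m|_U \circ a$ for every $m$, we have $x[a]=0$ whenever $x|_U=0$. Proposition~\ref{prop:key} therefore gives
\begin{equation} \label{eq:kill}
\eta_W [a] = 0 \qquad \text{if $W \not\subset \im a$.}
\end{equation}
If $\rank a \le r$, this applies to every $W$ of dimension greater than $r$. So, by Lemma~\ref{lem:sum},
\begin{displaymath}
\eta_r [a] = \sum_{\dim W \le r} \eta_W [a] = \sum_{W \subset V} \eta_W [a] = [a].
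\end{displaymath}
Transposition is an anti-automorphism of $k[\fM_n]$. It preserves rank, stable rank, and semi-idempotence, so it fixes $\eta_r$. Transposing the equation $\eta_r[a^{\top}]=[a^{\top}]$ thus gives $[a]\eta_r=[a]$. As $\eta_r$ lies in $\fa_{n,r}$, it is the unit of this ideal. \qed

\begin{remark} \label{rmk:mobius}
The number $\mu(\dim V/W)$ is the value of the M\"obius function of the subspace lattice on the interval $[W,V]$. The defining recursion of this function says that $\sum_{W \supset \im m} \mu(\dim V/W)$ is~1 if $m$ is surjective and~0 otherwise. Hence, if we define the $\eta^V_W$ using an arbitrary function $w$ on operators, then
\begin{displaymath}
\sum_{W \subset V} \eta^V_W = \frac{1}{\mu(\dim V)} \sum_{g \in \GL(V)} w(g) [g].
\end{displaymath}
This is $[\id_V]$ precisely when $w$ satisfies Lemma~\ref{lem:weight}(a). The only further property of $w$ used in Proposition~\ref{prop:key} is Lemma~\ref{lem:weight}(b). These two properties determine $w$, since repeatedly restricting an operator to its image leads to an invertible operator. This accounts both for the semi-idempotent matrices in Theorem~\ref{thm:unit} and for the factor $\mu(\srk m)$.
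\end{remark}

\section{Consequences} \label{s:conseq}

We keep $V=\bF^n$, and deduce two more known results from the same identities.

\subsection{Orthogonal idempotents}

The first is part of \cite[Theorem~4.2]{HSZ}.

\begin{corollary}
The $\eta_W$ form a complete set of orthogonal idempotents in $k[\fM_n]$.
\end{corollary}

\begin{proof}
The $\eta_W$ sum to~1, so it suffices to show that $\eta_W \eta_X=0$ for $W \ne X$. If $W \not\subset X$, this follows from \eqref{eq:kill}. Otherwise $r=\dim W$ is less than $\dim X$, and \eqref{eq:kill} gives $\eta_X \eta_r=0$. Since $\eta_W\eta_X$ lies in $\fa_{n,r}$, we conclude that $\eta_W \eta_X=\eta_W \eta_X \eta_r=0$.
\end{proof}

\subsection{Kov\'acs' structure theorem}

Let $\cG$ be the set of linear isomorphisms between subspaces of $\bF^n$. Make $k[\cG]$ an algebra by letting $[f][g]$ be $[fg]$ if the domain of $f$ equals the image of $g$, and~0 otherwise. Choosing a basis of each subspace identifies $k[\cG]$ with the product, over $0 \le r \le n$, of the algebras of square matrices of size $\qbinom{n}{r}$ over $k[\GL_r(\bF)]$. Define a $k$-linear map
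\begin{displaymath}
\psi \colon k[\fM_n] \to k[\cG], \qquad \psi([m]) = \sum_{U \cap \ker m=0} [\, m|_U \colon U \to m(U) \,].
\end{displaymath}
The next statement is the structure theorem of \cite{Kovacs}, in the form given in \cite[Proposition~2.2, Theorem~4.2]{HSZ}.

\begin{corollary}
The map $\psi$ is an isomorphism of algebras, and $\psi(\eta_W)=[\id_W]$.
\end{corollary}

\begin{proof}
A product $ab$ is injective on $U$ exactly when $b$ is injective on $U$ and $a$ is injective on $b(U)$, so $\psi$ is a homomorphism. By Proposition~\ref{prop:key}, $\psi(\eta_W)$ is obtained from the elements $\eta^U_W$ with $U \supset W$ by keeping only the injective maps and summing. There are no injective maps $U \to W$ unless $U=W$, and so Lemma~\ref{lem:weight}(a) gives $\psi(\eta_W)=[\id_W]$.

If $f \in \cG$ has domain $W$ and $m \in \fM_n$ extends $f$, then $\psi([m]\eta_W)=[f]$. Thus $\psi$ is surjective. A matrix is specified by its kernel $K$, its image $I$, and an isomorphism $\bF^n/K \to I$, so $\fM_n$ and $\cG$ both have $\sum_r \qbinom{n}{r}^2 \#\GL_r(\bF)$ elements. A surjection between free $k$-modules of the same finite rank is an isomorphism.
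\end{proof}

\begin{thebibliography}{HSZ}

\bibitem[HSZ]{HSZ} N.~Harman, A.~Snowden, E.~Zelingher. Representations of finite matrix monoids. Preprint, 2025. \arxiv{2512.02226}

\bibitem[Ko]{Kovacs} L.~G.~Kov\'acs. Semigroup algebras of the full matrix semigroup over a finite field. \textit{Proc.\ Amer.\ Math.\ Soc.} \textbf{116} (1992), 911--919.

\bibitem[Ku]{Kuhn} N.~J.~Kuhn. Generic representation theory of finite fields in nondescribing characteristic. \textit{Adv.\ Math.} \textbf{272} (2015), 598--610. \arxiv{1405.0318}

\bibitem[OP]{OP} J.~Okni\'nski, M.~S.~Putcha. Complex representations of matrix semigroups. \textit{Trans.\ Amer.\ Math.\ Soc.} \textbf{323} (1991), 563--581.

\bibitem[So]{Solomon} L.~Solomon. Representations of the rook monoid. \textit{J.\ Algebra} \textbf{256} (2002), 309--342.

\bibitem[St1]{Steinberg3} B.~Steinberg. M\"obius functions and semigroup representation theory. \textit{J.\ Combin.\ Theory Ser.~A} \textbf{113} (2006), 866--881.

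\bibitem[St2]{Steinberg} B.~Steinberg. \textit{Representation theory of finite monoids.} Universitext, Springer, 2016.

\bibitem[St3]{Steinberg2} B.~Steinberg. Factoring the Dedekind--Frobenius determinant of a semigroup. \arxiv{2108.02166}

\bibitem[Ze]{Zelingher} E.~Zelingher. On the Godement--Jacquet functional equation for finite matrix monoids. Preprint, 2026. \arxiv{2608.08250}

\end{thebibliography}

\end{document}
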